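\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\Min{\mathsf{Min}}
\newcommand\Max{\mathsf{Max}}
\newcommand\TP{\mathbf{TP}}
\newcommand\dVal{\mathsf{dVal}}
\newcommand\mVal{\mathsf{mVal}}
\newcommand\dup{\overline{\dVal}}
\newcommand\dlow{\underline{\dVal}}
\newcommand\mup{\overline{\mVal}}
\newcommand\Play{\mathsf{Play}}
\newcommand\Dirac[1]{\mathsf{Dirac}_{#1}}
\newcommand\E{\mathbb E}
\newcommand\Proba{\mathbb P}

\title{Paying a Small Toll to Play with no Memory:\\
  a Short Proof for Shortest-Path Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

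\begin{document}
\maketitle

\begin{abstract}
  In a shortest-path game, player $\Min$ must bring a token to a target
  as cheaply as possible, against an adversary. When weights can be
  negative, a deterministic strategy may need memory to do so. Monmege,
  Parreaux and Reynier proved that memoryless randomised strategies
  nevertheless achieve the same value. We give a short proof of their
  theorem from the definitions, infinite values included. We charge a
  small toll on every move and run finitely many rounds of value
  iteration. The resulting vector satisfies strict one-step
  inequalities in the original game, and the slack pays for an
  occasional random move towards the target. No analysis of cycles and
  no counting of plays is needed. The proof also yields
  $\varepsilon$-optimal strategies whose probabilities have
  polynomially many bits.
\end{abstract}

\section{Introduction}
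\label{sec:introduction}

Zero-sum games on graphs model a controller that faces a hostile
environment, and the simpler a good strategy is, the easier it is to
implement. In \emph{shortest-path games}, the controller $\Min$ has two
duties: he must reach a target, and he must keep the sum of the weights
low. His opponent $\Max$ tries to make him fail at either. Negative
cycles put the two duties in conflict, and Brihaye, Geeraerts, Haddad
and Monmege~\cite{BGHM17} showed that $\Min$ may then need memory.
Monmege, Parreaux and Reynier~\cite{MPR20} proved that he can replace
this memory by coin tosses without changing the value of the game. This
article gives a simpler proof of that theorem.

\begin{figure}[tbp]
  \centering
  \begin{tikzpicture}[>=latex]
    \node[draw,circle,minimum size=7mm] (a) at (0,0) {$a$};
    \node[draw,rectangle,minimum size=7mm] (b) at (3.6,0) {$b$};
    \node[draw,circle,double,minimum size=7mm] (t) at (1.8,-1.7) {$t$};
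    \draw[->] (a) edge[bend left=12] node[above] {$0$} (b)
              (b) edge[bend left=12] node[below] {$-1$} (a)
              (a) edge node[below left] {$0$} (t)
              (b) edge node[below right] {$-10$} (t);
  \end{tikzpicture}
  \caption{A game from~\cite{BGHM17,MPR20}. Vertex $a$ belongs to
    $\Min$, vertex $b$ belongs to $\Max$, and $t$ is the target.}
  \label{fig:game}
\end{figure}

The idea can be seen in Figure~\ref{fig:game}, where $a$ and $b$ both
have value $-10$. With memory, $\Min$ moves to $b$ up to ten times and
then leaves for $t$. Without memory, he moves to $b$ with a probability
$p$ close to $1$, and to $t$ otherwise. We would like to bound the cost
of this strategy by a \emph{potential}: a function $g$ on vertices,
zero on the target, such that the weight paid so far plus $g$ of the
current vertex never increases on average. The value itself is not a
potential, since at $a$ we would need $-10p\leq-10$, which forces
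$p=1$. So let us add a small toll $\delta>0$ to every edge. The values
become $g(a)=-10+2\delta$ and $g(b)=-10+\delta$. Back in the original
game, the move from $a$ to $b$ now has slack $\delta$ with respect
to~$g$. The condition at $a$ reads $p(-10+\delta)\leq-10+2\delta$, and
it holds for $p=1-\delta/10$. We will see that this works in every
game, provided that we compute $g$ with a finite horizon, which keeps
it away from $-\infty$.

The proof in~\cite{MPR20} starts from the \emph{switching strategies}
of~\cite{BGHM17}, which combine a strategy that closes only negative
cycles with an attractor strategy. It mixes the two in suitable
strongly connected components, and uses a theorem on Markov decision
processes~\cite{BT91} to restrict the replies of $\Max$. It then bounds
the expected payoff by decomposing plays into cycles, sorting them into
three zones, and counting the plays of the unfavourable zone. A second
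construction, from memoryless strategies to switching ones, gives the
converse inequality. The journal version~\cite{MPR25} carries these
ideas over to weighted timed games. We are not aware of another proof.
Our argument keeps the mixture of two strategies and dispenses with all
the other steps. It relies on no earlier result about games or Markov
decision processes.

Its ingredients have the following origins. Value iteration for these
games, the extraction of two strategies of $\Min$ from it, and the
existence of a memoryless optimal strategy for $\Max$ come
from~\cite{BGHM17}. Mixing a cheap strategy with a rarely played
attractor strategy is the idea of~\cite{MPR20}, and appears earlier for
mean-payoff B\"uchi games~\cite{CRR14}. Adding $\delta$ to all costs is
a perturbation used by Bertsekas and Yu~\cite{BY16} and by
Bertsekas~\cite{Ber18,Ber19} to make non-terminating policies
infinitely expensive. It cannot have that effect here, because negative
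cycles survive a small toll. We use it to obtain strict inequalities,
like those with which Everett certifies stationary strategies in
recursive games~\cite{Eve57}. Finally, memoryless $\varepsilon$-optimal
strategies are read off a finite stage of value iteration for
concurrent reachability games in~\cite{CAH13}. What we add is the
observation that a toll and a finite horizon together reduce the
analysis of the mixture to one inequality per vertex.

Section~\ref{sec:preliminaries} states the theorem.
Section~\ref{sec:memoryless} contains the new argument, and
Section~\ref{sec:deterministic} completes the proof with two known
facts, which we reprove. Section~\ref{sec:probability}, on which the
theorem does not depend, gives an explicit probability.

\section{Shortest-path games and their values}
\label{sec:preliminaries}

A \emph{shortest-path game} consists of a finite set of vertices
$V=V_\Max\uplus V_\Min\uplus T$, a set of edges
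$E\subseteq(V\setminus T)\times V$, and weights
$\omega\colon E\to\mathbb Z$. The vertices of $T$ are the
\emph{targets}. Every other vertex $v$ has a non-empty set $E(v)$ of
successors. We write $W$ for the largest absolute value of a weight. A
\emph{play} is a path $v_0v_1\cdots$ that is infinite or ends in~$T$.
Its payoff $\TP$ is $+\infty$ in the first case, and the sum of its
weights in the second.

A \emph{strategy} of a player assigns a probability distribution on
$E(v)$ to each finite path that ends in a vertex $v$ of this player. It
is \emph{deterministic} if each of these distributions is a point mass
$\Dirac u$, and \emph{memoryless} if the distribution depends only on
$v$. A play \emph{conforms} to the strategy if all the moves of this
player have positive probability. Inequalities between functions on $V$
are meant pointwise.

\subsection{Deterministic and memoryless values}

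Deterministic strategies $\sigma$ of $\Min$ and $\tau$ of $\Max$
produce a single play $\Play(v,\sigma,\tau)$ from a vertex~$v$. With
$\sigma$ and $\tau$ ranging over such strategies, we set
\[
  \dup(v)=\inf_\sigma\sup_\tau\TP(\Play(v,\sigma,\tau)),\qquad
  \dlow(v)=\sup_\tau\inf_\sigma\TP(\Play(v,\sigma,\tau)).
\]
Clearly $\dlow\leq\dup$. The two are in fact equal~\cite{BGHM17}, as
our proof will show again, and their common value is written $\dVal$.

Strategies $\rho$ of $\Min$ and $\chi$ of $\Max$ produce a random play
from $v$, whose expected payoff we write $\E_v^{\rho,\chi}(\TP)$. It is
$+\infty$ if the target is missed with positive probability. Otherwise,
for memoryless strategies, it is a real number, since the play is the
run of a finite absorbing Markov chain. With $\rho$ and $\chi$ ranging
over memoryless strategies, we set
\[
  \mVal^\rho(v)=\sup_\chi\E_v^{\rho,\chi}(\TP),\qquad
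  \mup(v)=\inf_\rho\mVal^\rho(v).
\]

\subsection{Value iteration with a toll}

Given a \emph{toll} $\delta\geq0$, we define functions
$f^\delta_k\colon V\to\mathbb R\cup\{+\infty\}$ for $k\geq0$. They all
vanish on~$T$. For $v\notin T$, we let $f^\delta_0(v)=+\infty$ and, for
$k\geq1$,
\begin{equation}
  \label{eq:iteration}
  f^\delta_k(v)=\delta+
  \begin{cases}
    \min_{u\in E(v)}\big(\omega(v,u)+f^\delta_{k-1}(u)\big)
      &\text{if }v\in V_\Min,\\[2pt]
    \max_{u\in E(v)}\big(\omega(v,u)+f^\delta_{k-1}(u)\big)
      &\text{if }v\in V_\Max.
  \end{cases}
\end{equation}
For all $k\geq0$ we have
\begin{equation}
  \label{eq:monotone}
  f^\delta_{k+1}\leq f^\delta_k
  \qquad\text{and}\qquad
  f^\delta_k\leq f^0_k+k\delta .
\end{equation}
Indeed, both inequalities are trivial for $k=0$, and they pass from $k$
to $k+1$ because $\min$ and $\max$ are monotone and commute with the
addition of a constant. In particular, the limit
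\[
  f=\lim_k f^0_k=\inf_k f^0_k
\]
exists, as a function from $V$ to $[-\infty,+\infty]$.

\subsection{The theorem}

We prove the main theorem of~\cite{MPR20} by showing that all the
values above are equal to $f$.

\begin{theorem}[Monmege, Parreaux and Reynier]
  \label{thm:main}
  In every shortest-path game, every vertex $v$ satisfies
  $\dlow(v)=\dup(v)=\mup(v)$, whether these values are finite or not.
\end{theorem}

\section{Simulating a finite horizon with a memoryless strategy}
\label{sec:memoryless}

This section is devoted to the following statement.

\begin{proposition}
  \label{prop:memoryless}
  For every horizon $n\geq1$ and every toll $\delta>0$, player $\Min$
  has a memoryless strategy $\rho$ such that $\mVal^\rho\leq f^\delta_n$.
\end{proposition}

Fix $n$ and $\delta$. Our potential is $g=f^\delta_n$. It is
real-valued on the set $U=\{v\mid g(v)<+\infty\}$, which contains $T$.
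The \emph{rank} $r(v)$ of a vertex $v\in U$ is the least $k$ such that
$f^\delta_k(v)<+\infty$. Thus $r(v)\leq n$, and $r(v)=0$ exactly when
$v\in T$. For $v\in U\cap V_\Min$, choose a successor $\sigma_1(v)$
that attains the minimum in~\eqref{eq:iteration} for $k=n$, and a
successor $\sigma_2(v)$ that attains it for $k=r(v)$. The first choice
leaves some slack, the second lowers the rank, and every move of $\Max$
does both.

\begin{lemma}
  \label{lem:step}
  Let $v\in U\setminus T$ and $u\in E(v)$.
  \begin{enumerate}
  \item[(i)] If $v\in V_\Max$ or $u=\sigma_1(v)$, then $u\in U$ and
    $\omega(v,u)+g(u)\leq g(v)-\delta$.
  \item[(ii)] If $v\in V_\Max$ or $u=\sigma_2(v)$, then $u\in U$ and
    $r(u)<r(v)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take $k=n$ in case (i), and $k=r(v)$ in case (ii). By
  \eqref{eq:monotone} and then~\eqref{eq:iteration},
  \begin{equation}
    \label{eq:step}
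    \omega(v,u)+g(u)\;\leq\;\omega(v,u)+f^\delta_{k-1}(u)
    \;\leq\;f^\delta_k(v)-\delta\;<\;+\infty .
  \end{equation}
  Hence $u\in U$ and $r(u)\leq k-1$, and both claims follow.
\end{proof}

\noindent\textbf{The memoryless strategy.}
For $p\in(0,1)$ and $v\in U\cap V_\Min$, let
\[
  \rho_p(v)=p\,\Dirac{\sigma_1(v)}+(1-p)\,\Dirac{\sigma_2(v)} .
\]
Outside $U$, the choice is irrelevant. We fix $p<1$ so close to $1$
that
\begin{equation}
  \label{eq:drift}
  \sum_{u\in E(v)\cap U}\rho_p(v)(u)\,\big(\omega(v,u)+g(u)\big)\leq g(v)
  \qquad\text{for all }v\in U\cap V_\Min .
\end{equation}
This is possible because there are finitely many vertices and, as
$p\to1$, the left-hand side tends to a limit that is at most
$g(v)-\delta$, by Lemma~\ref{lem:step}(i).

\begin{proof}[Proof of Proposition~\ref{prop:memoryless}]
  There is nothing to prove outside $U$. Let $v_0\in U$, and let $\chi$
  be any strategy of $\Max$. Consider the random play $v_0v_1\cdots$
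  produced by $\rho_p$ and $\chi$, and let $L$ be its number of edges.
  By Lemma~\ref{lem:step}, the play stays in $U$.

  By Lemma~\ref{lem:step}(ii), whatever happened before, each move
  lowers the rank with probability at least $1-p$. From any point on,
  the play therefore ends within $n$ moves with probability at least
  $(1-p)^n$. Hence $\Proba(L>jn)\leq(1-(1-p)^n)^j$ for all $j$, and
  $\E(L)<+\infty$.

  For $k\geq0$, let
  \[
    X_k=\sum_{i<\min(k,L)}\omega(v_i,v_{i+1})+g(v_{\min(k,L)}).
  \]
  Given the first $k$ moves, the expectation of $X_{k+1}-X_k$ is at
  most $0$: this is~\eqref{eq:drift} if $\Min$ is to move, it follows
  from Lemma~\ref{lem:step}(i) if $\Max$ is to move, and it is trivial
  if the play has ended. Thus $\E(X_k)\leq X_0=g(v_0)$. Since $g$
  vanishes on $T$, we have $X_k=\TP$ as soon as $k\geq L$. Moreover
  $|X_k|\leq WL+\max_U|g|$, which is integrable. By dominated
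  convergence,
  \[
    \E_{v_0}^{\rho_p,\chi}(\TP)=\lim_k\E(X_k)\leq g(v_0).\qedhere
  \]
\end{proof}

The expected length of the play may be huge when $p$ is close to $1$,
but only its finiteness is used. The risk taken at each coin toss is
paid for at once in~\eqref{eq:drift}, so no error accumulates. This is
why we never have to ask which cycles the play goes through.

\begin{example}
  In Figure~\ref{fig:game}, take $\delta\leq1/21$. Then
  $f^\delta_{2j+1}(a)=-j+(2j+1)\delta$ for $0\leq j\leq10$. For $n=23$
  we obtain $g(a)=-10+2\delta$ and $g(b)=-10+\delta$, the potential of
  the introduction. The ranks are $r(a)=1$ and $r(b)=2$, and we have
  $\sigma_1(a)=b$ and $\sigma_2(a)=t$. Condition~\eqref{eq:drift}
  becomes $1-p\leq\delta/(10-\delta)$.
\end{example}

\section{Matching the bound with deterministic strategies}
\label{sec:deterministic}

The toll plays no further role in the proof. What remains is known
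from~\cite{BGHM17}, and follows directly from~\eqref{eq:iteration}.

\begin{proposition}
  \label{prop:deterministic}
  (i) We have $\dup\leq f$. (ii) Player $\Max$ has a deterministic
  memoryless strategy $\tau$ such that every play $v_0v_1\cdots$
  conforming to $\tau$ has payoff at least $f(v_0)$.
\end{proposition}
\begin{proof}
  (i) Suppose that $f^0_n(v_0)<+\infty$. After $i<n$ moves, let $\Min$
  choose a successor that attains the minimum in~\eqref{eq:iteration}
  for $k=n-i$ and $\delta=0$. Whoever moves, the weight paid so far
  plus $f^0_{n-i}(v_i)$ does not increase. Since $f^0_0$ is infinite
  outside $T$, the play ends within $n$ moves, with payoff at most
  $f^0_n(v_0)$. Thus $\dup\leq f^0_n$ for all $n$.

  (ii) Finite minima and maxima, and the addition of a real constant,
  are continuous on $[-\infty,+\infty]$. We may therefore let
  $k\to\infty$ in~\eqref{eq:iteration} with $\delta=0$. This shows that
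  $f(v)$ is the minimum (if $v\in V_\Min$) or the maximum (if
  $v\in V_\Max$) of $\omega(v,u)+f(u)$ over $u\in E(v)$. Let $\tau(v)$
  attain this maximum. Every move of a play conforming to $\tau$ then
  satisfies
  \[
    f(v_i)\leq\omega(v_i,v_{i+1})+f(v_{i+1}).
  \]
  If the play ends in $T$, where $f$ vanishes, chaining these
  inequalities gives $f(v_0)\leq\TP$. Otherwise $\TP=+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Since $\tau$ is deterministic, Proposition~\ref{prop:deterministic}
  gives $f\leq\dlow\leq\dup\leq f$. Since $\tau$ is also memoryless,
  $\Max$ may use it against every memoryless strategy of $\Min$, so
  $f\leq\mup$. Finally, Proposition~\ref{prop:memoryless}
  and~\eqref{eq:monotone} give $\mup\leq f^0_n+n\delta$ for all
  $n\geq1$ and $\delta>0$. Letting $\delta\to0$, and then $n\to\infty$,
  we obtain $\mup\leq f$.
\end{proof}

\section{Choosing the probability}
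\label{sec:probability}

The proof in~\cite{MPR20} also provides an admissible $p$ as a function
of the desired precision $\varepsilon$. We can read one
off~\eqref{eq:step}.

\begin{proposition}
  \label{prop:explicit}
  Let $n\geq1$, $\varepsilon>0$ and $\delta=\varepsilon/n$. Then
  $\mVal^{\rho_p}\leq f^0_n+\varepsilon$ for every $p\in(0,1)$ such
  that
  \[
    1-p\leq\frac{\varepsilon}{n(2nW+\varepsilon)}.
  \]
\end{proposition}
\begin{proof}
  By induction on $k$, the finite values of $f^\delta_k$ lie between
  $-kW$ and $k(W+\delta)$. Applying~\eqref{eq:step} to $\sigma_1(v)$
  and to $\sigma_2(v)$, we bound the left-hand side
  of~\eqref{eq:drift} by
  \[
    g(v)-\delta+(1-p)\big(f^\delta_{r(v)}(v)-g(v)\big)
    \;\leq\;g(v)-\delta+(1-p)(2nW+\varepsilon)\;\leq\;g(v).
  \]
  So~\eqref{eq:drift} holds, and the proof of
  Proposition~\ref{prop:memoryless} gives
  $\mVal^{\rho_p}\leq f^\delta_n\leq f^0_n+\varepsilon$.
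\end{proof}

Suppose that no vertex has value $-\infty$. As the weights are
integers, $f^0_n=f$ for some $n$, and $\rho_p$ is then
$\varepsilon$-optimal from all vertices at once. It is computed by $n$
rounds of~\eqref{eq:iteration}. By~\cite{BGHM17}, the equality
$f^0_n=f$ holds in this case for some $n=O(|V|^2W)$, assuming $W\geq1$.
For $\varepsilon\leq1$, we may thus take $1-p$ of order
$\varepsilon/(|V|^4W^3)$, and write $p$ with
$O(\log(|V|W/\varepsilon))$ bits. The bound on $1-p$ in~\cite{MPR20}
can be exponentially small in $W$.

\begin{example}
  In Figure~\ref{fig:game} we have $f^0_{21}=f$. For $\varepsilon=0.1$,
  Proposition~\ref{prop:explicit} allows $1-p=10^{-5}$, while the
  general bound of~\cite{MPR20} requires $1-p$ to be at most about
  $6\cdot10^{-18}$. The exact threshold for this game is $10^{-2}$.
\end{example}

\section{Discussion}
\label{sec:discussion}

The proof of Theorem~\ref{thm:main} never uses that the weights are
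integers, so it holds for real weights. It also puts no restriction on
the opponent: $\rho_p$ keeps its guarantee against every strategy of
$\Max$, and $\tau$ keeps its guarantee on every play. Hence neither
player gains anything by combining memory with randomisation. This
question was left open in~\cite{MPR20} and settled in~\cite{MPR25}; here
it needs no further argument. Those two articles also characterise the
games in which $\Min$ has an exactly optimal memoryless strategy. That
is a separate result, which we have not revisited.

\begin{thebibliography}{10}

\bibitem{Ber18}
Dimitri P. Bertsekas.
\newblock Proper policies in infinite-state stochastic shortest path
  problems.
\newblock {\em IEEE Transactions on Automatic Control}, 63(11), 2018.
\newblock arXiv:1711.10129.

\bibitem{Ber19}
Dimitri P. Bertsekas.
\newblock Robust shortest path planning and semicontractive dynamic
  programming.
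\newblock {\em Naval Research Logistics}, 66(1), 2019.
\newblock arXiv:1608.01670.

\bibitem{BT91}
Dimitri P. Bertsekas and John N. Tsitsiklis.
\newblock An analysis of stochastic shortest path problems.
\newblock {\em Mathematics of Operations Research}, 16(3):580--595, 1991.

\bibitem{BY16}
Dimitri P. Bertsekas and Huizhen Yu.
\newblock Stochastic shortest path problems under weak conditions.
\newblock Technical report, Laboratory for Information and Decision
  Systems, MIT, revised 2016.

\bibitem{BGHM17}
Thomas Brihaye, Gilles Geeraerts, Axel Haddad, and Benjamin Monmege.
\newblock Pseudopolynomial iterative algorithm to solve total-payoff
  games and min-cost reachability games.
\newblock {\em Acta Informatica}, 54(1):85--125, 2017.
\newblock Earlier version: arXiv:1407.5030.

\bibitem{CAH13}
Krishnendu Chatterjee, Luca de Alfaro, and Thomas A. Henzinger.
\newblock Strategy improvement for concurrent reachability and
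  turn-based stochastic safety games.
\newblock {\em Journal of Computer and System Sciences}, 79:640--657,
  2013.

\bibitem{CRR14}
Krishnendu Chatterjee, Mickael Randour, and Jean-Fran{\c c}ois Raskin.
\newblock Strategy synthesis for multi-dimensional quantitative
  objectives.
\newblock {\em Acta Informatica}, 51:129--163, 2014.

\bibitem{Eve57}
Hugh Everett.
\newblock Recursive games.
\newblock In {\em Contributions to the Theory of Games III}, volume 39 of
  {\em Annals of Mathematics Studies}, pages 47--78. Princeton
  University Press, 1957.

\bibitem{MPR20}
Benjamin Monmege, Julie Parreaux, and Pierre-Alain Reynier.
\newblock Reaching your goal optimally by playing at random with no
  memory.
\newblock In {\em CONCUR 2020}, LIPIcs, article 26, 2020.
\newblock We refer to the revised version, arXiv:2005.04985.

\bibitem{MPR25}
Benjamin Monmege, Julie Parreaux, and Pierre-Alain Reynier.
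\newblock Playing stochastically in weighted timed games to emulate
  memory.
\newblock {\em Logical Methods in Computer Science}, 21(1), article 19,
  2025.
\newblock arXiv:2105.00984.

\end{thebibliography}
\end{document}
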